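# A Leonard theorem for biorthogonal rational functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tsujimoto, Vinet and Zhedanov obtained the bispectral biorthogonal rational functions of Hahn type from three operators representing the meta Hahn algebra. These operators form a Leonard trio. We classify all Leonard trios of dimension at least four that satisfy the analogue of the irreducibility condition for Leonard pairs. Each is constructed explicitly from points on a plane conic. Each is a limit of trios whose overlaps are the elliptic functions of Spiridonov and Zhedanov, and each satisfies relations extending those of the meta Hahn algebra.

## 1. Introduction

### Previous results

Tsujimoto, Vinet and Zhedanov [1] study two-diagonal representations of the meta Hahn algebra
$$[Z,X]=Z^2+Z,\qquad [X,V]=\{V,Z\}+V+\xi_1,\qquad [V,Z]=2X+\xi_2. \tag{1}$$
They show that the overlaps between eigenvectors of $V$ and of the pencil $X-\lambda Z$ are biorthogonal, bispectral ${}_3F_2$ rational functions. There are now analogous treatments of the $q$-Hahn [2], Racah [3] and Wilson [4] families, and of infinite-dimensional representations of (1) [5].

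Crampé, Groenevelt, Labriet, Morey, Vinet and Wagenaar [6] isolated the underlying structure. A **Leonard trio** is a triple $(V,\tilde V,Z)$ of operators on $\mathbb C^{N+1}$ for which there are two bases as follows.

* There is a basis $v_0,\dots,v_N$ with $Vv_n=\lambda_nv_n$, the $\lambda_n$ distinct, in which $Z$ and $\tilde VZ$ are tridiagonal.
* There is a basis $\tilde v_0,\dots,\tilde v_N$ with $\tilde V\tilde v_x=z_x\tilde v_x$, the $z_x$ distinct, in which $Z$ and $ZV$ are tridiagonal.

The operators of [1] give a trio with $\tilde V=XZ^{-1}$ [7].

A classification of trios would be the rational analogue of Leonard's theorem [8, 9]. It is described in [6] as seemingly out of reach. The best previous result, also in [6], treats trios in which $(V,Z)$ and $(\tilde V,Z)$ are both Leonard pairs of $q$-Racah type, and finds Wilson's ${}_{10}\phi_9$ functions. The problem of finding the algebraic relations of a general trio is raised in [7].

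### New results

Some irreducibility hypothesis is needed, because $(V,V,Z)$ is a trio for every multiplicity-free diagonal $V$ and every tridiagonal $Z$. A tridiagonal matrix is *irreducible* if all its sub- and superdiagonal entries are nonzero.

**Definition.** A Leonard trio is **regular** if $Z$ is invertible, every $(\tilde V-z_x)Z$ is irreducible in the basis $(v_n)$, and every $Z(V-\lambda_n)$ is irreducible in the basis $(\tilde v_x)$.

This is the two-sided form of the nonvanishing conditions in [6, §2.2]. Regular trios with $Z=I$ are exactly Leonard pairs. The trios of [1] are regular for generic parameters.

Two trios are **equivalent** if they are related by conjugation and by the substitutions
$$(V,\tilde V,Z)\mapsto\big(m(V),\tilde V,Z(cV+d)\big),\qquad (V,\tilde V,Z)\mapsto\big(V,m(\tilde V),(c\tilde V+d)Z\big).$$
Here $m$ is a Möbius map with denominator $ct+d$, finite on the relevant spectrum. Equivalence preserves regular trios, and so does the duality $(V,\tilde V,Z)\mapsto(\tilde V^\top,V^\top,Z^\top)$.

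Throughout, $N\ge3$. Section 5 constructs a six-parameter family of regular **elliptic trios**. Their overlaps are the very-well-poised elliptic series (8).

**Theorem A.** Every regular Leonard trio is an entrywise limit of elliptic trios.

Section 2 defines a *datum*, consisting of points on a conic and a linear polynomial. It attaches three explicit matrices to every nondegenerate datum.

**Theorem B.** The matrices attached to a nondegenerate datum form a Leonard trio. Every regular Leonard trio is equivalent to one of these.

**Theorem C.** Let $(V,\tilde V,Z)$ be a regular Leonard trio.

1. There is a nonzero symmetric polynomial $\Phi$, of degree at most two in each variable, with $\Phi(z_x,z_{x+1})=0$ for all $x<N$. The sequence $(\lambda_n)$ satisfies a relation of the same kind.
2. Each of the following two lists of ten operators satisfies two independent linear relations:
$$I,\ V,\ V^i\tilde V^jZV^k;\qquad\qquad I,\ \tilde V,\ \tilde V^iZV^j\tilde V^k\qquad (i,j,k\in\{0,1\}).$$

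The last two relations in (1) are relations in the first list. The first relation in (1) reads $[Z,\tilde V]=Z+I$ and belongs to the second list. For $Z=I$, part 2 is trivial.

The elliptic functions themselves are not new. They are due to Spiridonov and Zhedanov [10] and are closely related to the elliptic $6j$-symbols of Frenkel and Turaev. See [11, 12] for their difference operators, [13] for their limits, and [14, 15] for biquadratic grids. The main new point is the converse: no grid, algebra or hypergeometric form is assumed, and all three are forced. We do not classify non-regular trios.

## 2. The construction

Identify an unordered pair $\{y,z\}$ of points of $\mathbb P^1$ with the point $(1:s:p)=(1:y+z:yz)$ of $\mathbb P^2$. A *conic*, possibly degenerate, is then given by a nonzero symmetric polynomial $\Phi(y,z)$ of degree at most two in each variable.

Given distinct *nodes* $z_0,\dots,z_N\in\mathbb C$, call the pairs $\{z_x,z_{x+1}\}$ *edges*. We regard vectors as functions on the nodes and write $f_x=f(z_x)$.

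A **datum** consists of nodes, a polynomial $\ell$ of degree at most one, and a marking of one of two types.

* **Type I.** The marking consists of $\alpha_1,\alpha_2,\beta_1,\beta_2\in\mathbb C$, none of them a node, with $\alpha_1\ne\beta_1$. The *marked points* $\{\alpha_1,\alpha_2\}$ and $\{\beta_1,\beta_2\}$ must be distinct, and the *marked line* joins them. We require that some conic contain all edges and both marked points.
* **Type II.** The marking consists of $(\epsilon,\kappa)\neq(0,0)$ with $\epsilon z_x\ne1$ for all $x$. The *marked point* is $\{\infty,1/\epsilon\}=(0:\epsilon:1)$. The *marked line* is $\kappa-\epsilon s+\epsilon^2p=0$, which is the line at infinity if $\epsilon=0$. We require that some conic contain all edges and that its restriction to the marked line vanish to order at least two at the marked point.

**The operator $L$.** Define
$$(Lf)_x=A_x(f_{x+1}-f_x)+C_x(f_{x-1}-f_x),\qquad C_0=A_N=0,$$
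by requiring that, for some polynomial $\ell^*$ of degree at most one,
$$L\Big(\frac1{z-\alpha_1}\Big)=\frac{\ell}{(z-\alpha_1)(z-\alpha_2)},\qquad L\Big(\frac1{z-\beta_1}\Big)=\frac{\ell^*}{(z-\beta_1)(z-\beta_2)} \tag{I}$$
in type I, and
$$(1-\epsilon z)L(z)=\ell,\qquad (1-\epsilon z)L(z^2)=z(\kappa-\epsilon z)L(z)+\ell^* \tag{II}$$
in type II.

There is exactly one solution. The first equation determines $A_0$ and $C_N$. The second then determines $\ell^*(z_0)$ and $\ell^*(z_N)$, hence $\ell^*$. At each interior node, the two equations form a nonsingular Cauchy or Vandermonde system for $A_x,C_x$. So $L$ is continuous in the datum and linear in $\ell$.

**Green's identity.** For a nowhere zero weight $\omega$, put $\langle f,g\rangle=\sum_x\omega_xf_xg_x$, and let $S^*$ be the adjoint of $S$ for this bilinear form. For tridiagonal $S$, define the *current*
$$J^S(g,f)_x=\omega_xS_{x,x+1}\,g_xf_{x+1}-\omega_{x+1}S_{x+1,x}\,g_{x+1}f_x\qquad(0\le x<N).$$
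Set $J_{-1}=J_N=0$ and $(\nabla J)_x=J_x-J_{x-1}$. Direct expansion gives
$$\nabla J^S(g,f)=\omega\,(g\,Sf-f\,S^*g). \tag{2}$$

**The operator $T$.** Suppose that $A_xC_{x+1}\neq0$ for $x<N$. Put $\omega_0=1$ and $\omega_{x+1}=\omega_xA_x/C_{x+1}$.

In type I, let $f=1/(z-\alpha_1)$, and let $e,e^*$ be multiples of $1/(z-\alpha_1)$ and $1/(z-\beta_1)$ respectively. In type II, let $f=z$ and let $e,e^*$ be constants. Suppose that they can be normalized by $\langle1,e\rangle=\langle1,e^*\rangle=1$. Then there is a unique tridiagonal $T$ with
$$T1=e,\qquad T^*1=e^*,\qquad Tf=\langle e^*,f\rangle e. \tag{3}$$

Indeed, given $T1=e$, identity (2) turns the other two equations into
$$\nabla J^T(1,1)=\omega(e-e^*),\qquad \nabla J^T(1,f)=\omega\big(\langle e^*,f\rangle e-fe^*\big).$$
Both right sides sum to zero, so these equations have unique solutions. Since $f_x\ne f_{x+1}$, the two currents determine the off-diagonal entries of $T$. The equation $T1=e$ determines the diagonal. This also shows that $T$ is continuous in the datum.

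The datum is **nondegenerate** if the two suppositions above hold and the binary form $\det(c_1L+c_2T)$ has $N+1$ distinct roots. In that case choose a basis $Z,Y$ of $\operatorname{span}(L,T)$ with $Z$ invertible. The attached matrices are
$$V=Z^{-1}Y,\qquad \tilde V=\operatorname{diag}(z_0,\dots,z_N),\qquad Z. \tag{4}$$
Different choices of $Z,Y$ give equivalent triples.

**Example.** In terms of the parameters $a,b$ of [1, §8], the Hahn functions come from the type I datum with
$$z_x=x,\qquad \alpha_n=a+n-1,\qquad \beta_n=a-b+N-n,\qquad \Phi=(y-z)^2-1.$$
Here $A_x=(x-a+1)(x-N)$ and $C_x=x(x-a+b-N)$.

## 3. The poles of a regular trio

Fix a regular trio and use coordinates in the basis $(\tilde v_x)$, so that $\tilde V$ is multiplication by $z$. Put
$$v_n'=Zv_n,\qquad L_n=Z(V-\lambda_n),\qquad L=L_0,\qquad \mathcal P=\operatorname{span}(Z,ZV).$$

Let $Q(t)$ be the matrix of $(\tilde V-t)Z$ in the basis $(v_n)$. For $1\le n\le N$, let $\alpha_n,\beta_n\in\mathbb P^1$ be the zeros of $Q_{n,n-1}(t)$ and $Q_{n-1,n}(t)$ respectively. A nonzero constant is considered to have its zero at $\infty$. By regularity, none of these *poles* is a node. Replacing $\tilde V$ by $m(\tilde V)$ moves nodes and poles by $m$.

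For a divisor $D$ on $\mathbb P^1$ supported away from the nodes, let $\mathcal O(D)$ be the space of rational functions $f$ with $\operatorname{div}f+D\ge0$. If $0\le\deg D\le N$, this space has dimension $\deg D+1$, and restriction to the nodes is injective on it. Put
$$F_n=\mathcal O(\alpha_1+\dots+\alpha_n)\quad(n\le N),\qquad F_n'=\mathcal O(\alpha_1+\dots+\alpha_{n+1}-\infty)\quad(n<N).$$
Define $G_n$ and $G_n'$ in the same way from the $\beta_j$.

**Lemma 1.** After rescaling the $\tilde v_x$, there are a nowhere zero weight $\omega$ and bases $(w_n)$, $(w_n')$ with the following properties.

1. $v_0=w_0=1$ and $\langle w_m,v_n'\rangle=\langle w_m',v_n\rangle=\delta_{mn}$.
2. The vectors of index at most $n$ in the bases $v,v',w,w'$ span $F_n,F_n',G_n,G_n'$ respectively.
3. $L_jv_n=(\lambda_n-\lambda_j)v_n'$ and $L_j^*w_n=(\lambda_n-\lambda_j)w_n'$.
4. $L^*=L$.

*Proof.* By definition,
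$$(z-t)v_n'=\sum_m v_mQ_{mn}(t). \tag{5}$$
Evaluating at $z=t=z_x$ gives the three-term recurrence $\sum_m v_m(z_x)Q_{mn}(z_x)=0$. If $v_0(z_x)$ were zero, regularity would make every $v_m(z_x)$ zero, which is impossible for a basis. So we may rescale to get $v_0=1$.

The recurrences with $n<N$ now define each $v_n$ as a rational function. It is a polynomial of degree at most $n$ divided by $\prod_{j\le n}Q_{j,j-1}(z)$, so $v_n\in F_n$. For $n<N$, regard $v_n'$ as the corresponding combination of these rational functions. Then (5) holds identically in $z$. Thus $v_n'$ and $zv_n'$ both lie in $F_{n+1}$, which gives $v_n'\in F_n'$. The spanning claims follow by counting dimensions.

Let $W,W'$ be the matrices with columns $v_n,v_n'$. Equation (5) gives $W^{-1}(z-t)=Q(t)W'^{-1}$. So the rows of $W'^{-1}$ and $W^{-1}$ satisfy (5), in place of $v$ and $v'$, with $Q$ transposed. By the same argument, row $0$ of $W'^{-1}$ is nowhere zero. Call it $\omega$, and write the rows of $W'^{-1}$ and $W^{-1}$ as $\omega w_n$ and $\omega w_n'$. This proves 1 and 2, and 3 follows from 1.

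Finally, $L1=L^*1=0$. So (2) gives $J^L(1,1)=0$, which says that $L^*=L$. ∎

The conic will come from the following count.

**Lemma 2.** Let $\mathcal E$ be a $d$-dimensional space of functions containing $v_0'$. Any $d$ currents $J$ with $\nabla J\in\omega\mathcal E$ are linearly dependent.

*Proof.* The map $\nabla$ is injective and $\sum_x(\nabla J)_x=0$. So $\nabla J/\omega$ lies in the kernel of $\langle1,\cdot\rangle$ on $\mathcal E$. This kernel is a proper subspace because $\langle1,v_0'\rangle=1$. ∎

**Lemma 3.** If $\alpha_1+\dots+\alpha_k=\beta_1+\dots+\beta_k$ as divisors for some $1\le k<N$, then $\alpha_n=\beta_n$ for all $n$.

*Proof.* We have $F_k=G_k$ and $F_{k-1}'=G_{k-1}'$. Also $v_k'\in LF_k=L^*G_k\subset G_k'$. Hence $F_k'=G_k'$ on the nodes. Both spaces lie in $\mathcal O(\alpha_1+\dots+\alpha_{k+1}+\beta_{k+1}-\infty)$, where restriction is injective. So $\alpha_{k+1}=\beta_{k+1}$, and by induction $\alpha_N=\beta_N$.

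Now reverse the order of the $v_n$. The new first poles are $\beta_N$ and $\alpha_N$, so the same induction applies from $k=1$. ∎

## 4. Every regular trio comes from a datum

We normalize by a Möbius map. If $\alpha_1\ne\beta_1$, make $\alpha_1,\alpha_2,\beta_1,\beta_2$ finite. If $\alpha_1=\beta_1$, make $\alpha_1=\infty$ and $\alpha_2=1/\epsilon$ with $\epsilon\in\mathbb C$.

**Proposition 4.** A regular trio normalized in this way, with $v_0=1$, has the form (4) for a nondegenerate datum with the same nodes and initial poles.

*Proof.* We first establish the conic condition and equations (I) or (II).

**Case 1: $\alpha_1\ne\beta_1$.** Equations (I) follow from $LF_1\subset F_1'$ and $LG_1\subset G_1'$. By Lemma 3 the two marked points are distinct. Since $L=L^*$, the argument below is symmetric in $\alpha$ and $\beta$. We may therefore assume $\beta_1\notin\{\alpha_1,\alpha_2\}$.

Let $g=1/(z-\beta_1)$. For $f_1\in F_2/\mathbb C$ and $f_2\in\mathcal O(\alpha_1+\alpha_2-\beta_2)\subset F_2$, put
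$$K(y,z)=f_1(z)-f_1(y)+g(y)f_2(z)-g(z)f_2(y).$$
Since $g\notin F_2$, these functions form a four-dimensional space. The current $J^L(1,f_1)+J^L(g,f_2)$ equals $\omega_xL_{x,x+1}K(z_x,z_{x+1})$. By (2), its image under $\nabla$ is $\omega$ times
$$Lf_1+g\,Lf_2-f_2\,Lg\ \in\ \mathcal O(\alpha_1+\alpha_2+\alpha_3+\beta_1-\infty).$$
The choice of $f_2$ has removed the pole $\beta_2$ of $Lg$. The space on the right is four-dimensional and contains $v_0'$. By Lemma 2, some $K\ne0$ vanishes on every edge.

Put $\Pi(z)=(z-\alpha_1)(z-\alpha_2)(z-\beta_1)$. The polynomial $\Pi(y)\Pi(z)K(y,z)$ is antisymmetric and has degree at most three in each variable. So it equals $(y-z)\Phi(y,z)$ for a conic $\Phi$ containing all edges.

At $y=\beta_1$ this polynomial is a multiple of $\Pi f_2$, which is divisible by $(z-\beta_1)(z-\beta_2)$. At $y=\alpha_1$ it is a combination of $\Pi$ and $\Pi g$, both divisible by $(z-\alpha_1)(z-\alpha_2)$. Hence $\Phi(\beta_1,\beta_2)=\Phi(\alpha_1,\alpha_2)=0$.

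**Self-adjointness when $\alpha_1=\beta_1$.** By Lemma 3, $F_n=G_n$ and $F_n'=G_n'$. Thus $w_n\in F_n$ is orthogonal to $w_0',\dots,w_{n-1}'$, and so is proportional to $v_n$. For every $S\in\mathcal P$ the matrix $\langle v_m,Sv_n\rangle$ is therefore diagonal, and $S^*=S$. Note also that $F_0'=\mathbb C$, since $\alpha_1=\infty$.

**Case 2: $\alpha_1=\beta_1$ and $\epsilon\ne0$.** Put $\zeta=1-\epsilon z$. Then
$$F_2=\operatorname{span}(1,\zeta,\zeta^{-1}),\qquad F_1'=\operatorname{span}(1,\zeta^{-1}),\qquad F_2'=\mathcal O(\alpha_2+\alpha_3).$$
On pairs $\{y,z\}$ use the affine coordinates $\rho=\zeta(y)\zeta(z)$ and $\tau=\zeta(y)+\zeta(z)$. For $S\in\mathcal P$ write $j^S=J^S(1,\zeta)$. Self-adjointness gives
$$J^S(\zeta^{-1},1)=j^S/\rho,\qquad J^S(\zeta^{-1},\zeta)=\tau j^S/\rho,$$
where $\rho$ and $\tau$ are evaluated on the edges.

Since $L_2F_2\subset F_1'$, both $\nabla j^L$ and $\nabla(j^{L_2}/\rho)$ lie in $\omega F_1'$. By Lemma 2 and regularity, a nonzero multiple $S_2$ of $L_2$ satisfies $j^{S_2}=\rho j^L$. Choose $\rho_0$ so that $S=S_2-\rho_0L$ is a multiple of $L_1$. Then $j^S=(\rho-\rho_0)j^L$, and $S1$ and $S\zeta$ are constants.

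Consider the four currents $j^L$, $j^L/\rho$, $j^S$, $\tau j^S/\rho$. Their images under $\nabla$ are $\omega$ times
$$L\zeta,\qquad -L\zeta^{-1},\qquad S\zeta-\zeta\,S1,\qquad \zeta^{-1}S\zeta-\zeta\,S\zeta^{-1}.$$
All four functions lie in the four-dimensional space $\mathcal O(\infty+\alpha_2+\alpha_3)$. The current $j^L$ is nowhere zero. So Lemma 2 gives a nonzero element of
$$\operatorname{span}\big(1,\ \rho,\ \rho^2,\ \tau(\rho-\rho_0)\big) \tag{6}$$
that vanishes on all edges.

Put $\kappa=1-\rho_0$. Then $\rho-\rho_0=\kappa-\epsilon s+\epsilon^2p$, and the marked point is $(1:\tau:\rho)=(0:1:0)$. So (6) is exactly the system of conics with the contact required in type II.

The first equation of (II) follows from $L(z)\in F_1'$. For the second, expanding $j^S=(\rho-\rho_0)j^L$ gives
$$\nabla j^S/\omega=\epsilon^2\zeta L(z^2)+\epsilon(\epsilon^2z^2-\kappa)L(z).$$
The left side is $S\zeta-\zeta S1$, a polynomial of degree at most one. Add $\epsilon\kappa\zeta L(z)=\epsilon\kappa\ell$ and divide by $\epsilon^2$ to obtain (II).

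**Case 3: $\alpha_1=\beta_1$ and $\epsilon=0$.** Now $F_1'=\operatorname{span}(1,z)$, so $\nabla J^S(1,z)\in\omega F_1'$ for all $S\in\mathcal P$. By Lemma 2 this current vanishes for some $S\ne0$. That $S$ is diagonal and $S1$ is constant, so $S$ is a nonzero scalar. Hence $F_n\subset F_n'$ for all $n<N$, which forces every pole to be $\infty$.

So $L$ does not raise the degree of polynomials. The currents $J^L(1,z)$, $J^L(1,z^2)$, $J^L(1,z^3)$, $J^L(z,z^2)$ are the first of them multiplied by $1$, $s$, $s^2-p$, $p$. Their images under $\nabla$ lie in $\omega\,\mathcal O(3\infty)$. By Lemma 2, a nonzero element of $\operatorname{span}(1,s,p,s^2)$ vanishes on all edges. This is the conic condition for $\epsilon=0$.

By Lemma 1(3), $L(z)$ and $L(z^2)$ have degrees exactly one and two. So (II) holds with some $\kappa\neq0$.

**Conclusion.** In every case $L$ is the operator of a datum. It is irreducible and self-adjoint, so $\omega$ is a constant multiple of the weight in Section 2. Such a constant only rescales $T$. By Lemma 1, the operator $L_1/(\lambda_0-\lambda_1)$ satisfies (3) with $e=v_0'$ and $e^*=w_0'$. Hence $\mathcal P=\operatorname{span}(L,T)$. The datum is nondegenerate because $Z$ is invertible and the $\lambda_n$ are distinct. ∎

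## 5. Elliptic trios

The operators and series below are versions of those in [10–12]. We prove the properties we need.

Let $\Gamma\subset\mathbb C$ be a lattice with Weierstrass functions $\wp(u)$ and $[u]=\sigma(u)$. Write $[u]_k=[u][u+\eta]\cdots[u+(k-1)\eta]$. Choose parameters with
$$t_0+t_1=-N\eta,\qquad t_0+t_1+t_2+t_3+a+b=2\eta.$$
Call them *generic* if $\eta$ has infinite order modulo $\Gamma$, and $\Gamma+\mathbb Z\eta$ contains none of the doubles, pairwise sums or pairwise differences of $t_0,t_2,t_3,a,b$, except possibly $\pm(a-b)$. In particular $a=b$ is allowed. Assume the parameters generic, and put
$$u_x=t_0+x\eta,\qquad z_x=\wp(u_x),\qquad \alpha_n=\wp(a-n\eta),\qquad \beta_n=\wp(b-n\eta).$$
Identify rational functions of $z=\wp(u)$ with even elliptic functions of $u$. Define $F_n,F_n',G_n,G_n'$ as before, now for all $n\geq0$.

By the balancing condition, the function
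$$A(u)=\frac{[u]^2[u+a][u+b]\prod_{r=0}^3[u+t_r]}{[2u][2u+\eta]}$$
is elliptic. Let $\mathcal H$ be the two-dimensional space of elliptic functions with at most simple poles at $a-\eta$ and $-b$. It contains the pairwise non-proportional functions
$$h_n(u)=\frac{[u-a+(n+1)\eta][u+b-n\eta]}{[u-a+\eta][u+b]},\qquad h_0=1.$$
For $h\in\mathcal H$, put $A_h=Ah$ and
$$D_hf(u)=A_h(u)f(u+\eta)+B_h(u)f(u)+A_h(-u)f(u-\eta),$$
$$B_h(u)=\frac{c_h}{\wp(u)-\alpha_1}-A_h(u)-A_h(-u).$$
The constant $c_h$ is chosen so that $B_h$ is regular at $a-\eta$. Thus $D_h$ is linear in $h$.

An even elliptic function cannot have a simple pole at a point with $2u\in\Gamma$. So $B_h$ has poles only where $2u\pm\eta\in\Gamma$, and it vanishes at $0$. Since $A(-u_0)=A(u_N)=0$, the operator $D_h$ restricts to a tridiagonal matrix on the nodes. Every $D_{h_n}$ is irreducible.

**Proposition 5.** Let $h,h'$ be a basis of $\mathcal H$, with $h$ not proportional to any of $h_0,\dots,h_N$. Then $Z=D_h$, $V=Z^{-1}D_{h'}$ and $\tilde V=\operatorname{diag}(z_x)$ form a regular Leonard trio with poles $\alpha_n,\beta_n$. Moreover $v_0=1$, and $L_n$ is proportional to $D_{h_n}$.

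An **elliptic trio** is any trio equivalent to one of these.

*Proof.* In Steps 1–3, $h\in\mathcal H$ is arbitrary.

*Step 1: $D_hF_n\subset F_n'$.* Let $f\in F_n$. The function $D_hf$ is even and elliptic, and it vanishes at $0$. It is regular where $2u\in\Gamma$, by parity. It is regular where $2u+\eta\in\Gamma$, because $f(u+\eta)=f(u)$ there. The possible pole of $f(u+\eta)$ at $-a$ is cancelled by the factor $[u+a]$. By evenness the same holds at the negatives of these points. The remaining poles are simple and lie among $\pm(a-j\eta)$ for $1\le j\le n+1$.

*Step 2: the adjoint.* Define $\omega$ by $\omega_{x+1}/\omega_x=A(u_x)/A(-u_{x+1})$, and put $h^*(u)=h(-u-\eta)$. The off-diagonal coefficients of $D_h^*$ are $(Ah^*)(\pm u)$, and its diagonal coefficient is $B_h$.

The even elliptic function $B_h(u)+(Ah^*)(u)+(Ah^*)(-u)$ vanishes at $0$. It is regular where $2u+\eta\in\Gamma$, because $h^*=h$ there. Its only possible poles are simple ones at $\pm(b-\eta)$. So it is a multiple of $1/(\wp-\beta_1)$. Therefore $D_h^*$ is the operator $D_{h^*}$ formed with $a$ and $b$ exchanged. Note that $h_n^*$ is $h_n$ with $a$ and $b$ exchanged.

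*Step 3: two-diagonal form.* Put
$$\phi_k=\frac{[t_0+u]_k[t_0-u]_k}{[\eta-a+u]_k[\eta-a-u]_k}\in F_k,\qquad \psi_k=\frac{[u]^2[t_0+u]_k[t_0-u]_k}{[\eta-a+u]_{k+1}[\eta-a-u]_{k+1}}\in F_k'.$$
Both functions vanish at $u_0,\dots,u_{k-1}$ but not at $u_k$. So for $0\le k\le N$ they give two bases of functions on the nodes. The function $D_h\phi_k\in F_k'$ vanishes at $u_0,\dots,u_{k-2}$. Hence
$$D_h\phi_k=d_k(h)\psi_k+d_k'(h)\psi_{k-1},\qquad d_0'=0. \tag{7}$$

Let $H(u)=h(u)[u-a+\eta][u+b]$ and $R_k(u)=A_h(u)\phi_k(u+\eta)/\psi_k(u)$. Cancelling factors gives
$$R_k(u)=-H(u)\prod_{r=1}^3[u+t_r]\cdot\frac{[t_0+u+k\eta][t_0-u-\eta][k\eta-a-u][(k+1)\eta-a-u]}{[2u][2u+\eta][t_0-u+(k-1)\eta]}.$$
Comparing poles in (7) gives $d_k=R_k(a-(k+1)\eta)$. Evaluating (7) at $u_{k-1}$ gives $d_k'=(R_k\psi_k/\psi_{k-1})(u_{k-1})$. With $\gamma_k=-[t_0+a-\eta]/[t_0-a+2k\eta]$, these are
$$d_k=\gamma_k\,H(a-(k+1)\eta)\,[t_0-a+k\eta]\prod_{r=1}^3[a+t_r-(k+1)\eta],$$
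$$d_k'=\gamma_k\,H(u_{k-1})\,[k\eta]\prod_{r=1}^3[t_0+t_r+(k-1)\eta].$$
In particular, $d_k(h)=0$ exactly when $h\in\mathbb Ch_k$.

*Step 4: the trio.* Take $h,h'$ as in the statement. By (7), $Z$ is invertible and $V$ has the distinct eigenvalues $\lambda_n=d_n(h')/d_n(h)$. The operator $Z(V-\lambda_n)$ is a nonzero multiple of $D_{h_n}$. Its kernel is spanned by $v_n=\sum_{k\le n}c_k\phi_k$, where $c_{k+1}/c_k=-d_k(h_n)/d_{k+1}'(h_n)$. Explicitly,
$$v_n(u)=\sum_{k=0}^n\frac{[t_0-a+2k\eta]}{[t_0-a]}\,\frac{[t_0-a]_k}{[\eta]_k}\prod_{y}\frac{[y]_k}{[t_0-a+\eta-y]_k}. \tag{8}$$
Here $y$ runs over the seven values
$$t_0+u,\quad t_0-u,\quad -n\eta,\quad (n+1)\eta-a-b,\quad \eta-a-t_1,\quad \eta-a-t_2,\quad \eta-a-t_3.$$
We have $v_n\in F_n\setminus F_{n-1}$.

Let $w_n\in G_n\setminus G_{n-1}$ be (8) with $a$ and $b$ exchanged. By Step 2, $D_{h_m}^*w_m=0$, so $(\lambda_n-\lambda_m)\langle w_m,Zv_n\rangle=0$. Both families are bases, so we may rescale to get $\langle w_m,Zv_n\rangle=\delta_{mn}$. Then
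$$Q_{mn}(t)=\langle Z^*w_m,(z-t)Zv_n\rangle.$$

For $n<N$, Step 1 gives $(z-t)Zv_n\in F_{n+1}$, so $Q_{mn}=0$ for $m>n+1$. Since $d_n(h)\ne0$, the function $Zv_n$ does have a pole at $\alpha_{n+1}$. So $Q_{n+1,n}(t)$ is a nonzero multiple of $t-\alpha_{n+1}$. The same argument applied to $(z-t)Z^*w_m$ shows that $Q_{mn}=0$ for $n>m+1$, and that $Q_{m,m+1}(t)$ is a nonzero multiple of $t-\beta_{m+1}$. No pole is a node, so the trio is regular. ∎

## 6. Proofs of Theorems A and B

**Proposition 6.** Every datum is a limit of nondegenerate data of the same type whose attached trios are elliptic.

*Proof.* Call the nodes together with the marking a *configuration*. We make several arbitrarily small perturbations.

*Step 1: we may assume that $\Phi(c,\cdot)\not\equiv0$ for every $c\in\mathbb P^1$.*

Let $\Lambda_c$ be the line of pairs containing $c$. If $\Phi(c,\cdot)\equiv0$, the conic is $\Lambda_c\cup\Lambda'$ for some line $\Lambda'$. Two consecutive edges span a line $\Lambda_{z_x}$, which contains no other edge and no marked point.

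Since $N\ge3$, the edges are not all on $\Lambda'$, so $c$ is a node. Then no marked point lies on $\Lambda_c$, so $\Lambda'$ is the marked line. It therefore contains no two consecutive edges. This is impossible for $N\ge5$.

For $N=3$ or $4$, at least $N-2$ disjoint edges must lie on the marked line. For each such edge, one endpoint is determined by the other and the marking. So these configurations have codimension at least $N-2$ in the space of all nodes and markings. On the other hand, the conic condition is vacuous for $N=3$, and for $N=4$ it is locally the vanishing of one $6\times6$ determinant. Every component of its solution set thus has codimension at most $N-3$. The exceptional configurations are therefore nowhere dense in that set.

*Step 2: we may assume that the curve $C=\{\Phi=0\}\subset\mathbb P^1\times\mathbb P^1$ is smooth, and that $\epsilon\ne0$ in type II.*

In type I, perturb $\Phi$ to a general conic, for which $C$ is smooth by Bertini's theorem. Keep $z_0,\alpha_1,\beta_1$ fixed. By Step 1 and continuity of roots, we can choose nearby $z_1,\dots,z_N$ successively, and nearby $\alpha_2,\beta_2$, so that all edges and marked points lie on the new conic.

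In type II, first perturb $\epsilon$ to be nonzero. The contact requirement consists of two independent linear conditions on $\Phi$, so $\Phi$ can be moved along with $\epsilon$. Then perturb $\Phi$ to a general member of (6). The base points of this system are $(\infty,1/\epsilon)$ and $(1/\epsilon,\infty)$, and the member $\tau(\rho-\rho_0)$ is smooth at both. So $C$ is smooth by Bertini's theorem. Adjust the nodes as in type I.

*Step 3: uniformization.*

This step is the classical parametrization of a symmetric biquadratic. The curve $C$ has genus one. Write $C=\mathbb C/\Gamma$ with origin at a ramification point of the first projection. That projection is then $\mathsf z=m\circ\wp$ for a Möbius map $m$.

The exchange of coordinates is a nontrivial involution of $C$. It has a fixed point because $C$ meets the diagonal, so it has the form $u\mapsto-u-\eta$. Hence
$$C=\{(\mathsf z(u),\mathsf z(u+\eta))\}.$$
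The roots of $\Phi(\mathsf z(u),\cdot)$ are $\mathsf z(u\pm\eta)$. Since $z_{x+1}\ne z_{x-1}$, induction gives $z_x=\mathsf z(t_0+x\eta)$ for some $t_0$. The marked points give $a$ and $b$ with $\alpha_n=\mathsf z(a-n\eta)$ and $\beta_n=\mathsf z(b-n\eta)$ for $n=1,2$. In type II we take $(\alpha_1,\alpha_2)=(\infty,1/\epsilon)$ and $b=a$.

Perturb $\eta,t_0,a,b$ so that the genericity conditions involving only them hold. In type II, keep $b=a$, adjust $m$ so that $\alpha_1=\infty$, and keep the marked line tangent to the smooth conic traced by $\{\mathsf z(u),\mathsf z(u+\eta)\}$. The configuration moves continuously. All but countably many $t_2$ now give generic parameters.

*Step 4: the elliptic trios have this configuration.*

For generic $t_2$, apply $m$ to the trio of Proposition 5. This multiplies every $D_h$ on the left by one fixed invertible diagonal matrix, and we keep the notation $D_h$. By Proposition 4, the resulting trio comes from a nondegenerate datum with our nodes and marked points. Scale so that $L=D_{h_0}$.

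In type II we must also check the marked line. The function $\rho(u)=\zeta(\mathsf z(u))\,\zeta(\mathsf z(u+\eta))$ has the same divisor as $h_2$, and $j^{D_h}_x=h(u_x)j^L_x$. In Case 2 of Proposition 4 we therefore have $S_2=D_\rho$ and $S=D_{\rho-\rho_0}$. So $\rho-\rho_0$ is proportional to $h_1$. It vanishes at $u=\eta-a$, which is the parameter of the marked point.

The secant joining the marked point to the point with parameter $u$ is the line $\rho=\rho(u)$. Letting $u\to\eta-a$ shows that $\rho=\rho_0$ is the tangent. This is our marked line.

*Step 5: the polynomial $\ell$.*

The sum $t_2+t_3$ is fixed. Write $t_2=g+\delta$ and $t_3=g-\delta$. The addition formula gives
$$[u+t_2][u+t_3]=[\delta]^2[u+g]^2\big(\wp(\delta)-\wp(u+g)\big).$$
So $D_{h_0}$ is proportional to $\wp(\delta)L'-L''$, for two matrices $L',L''$ that do not depend on $\delta$. They are linearly independent, because a nonzero function $[u+g]^2(c_1+c_2\wp(u+g))$ cannot vanish at all three of $u_0,u_1,u_2$.

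Thus the operators $D_{h_0}$ take all but countably many directions in the plane $\operatorname{span}(L',L'')$. By Step 4 they lie in the image of the linear map $\ell\mapsto L$ of Section 2. The domain of that map is two-dimensional, so it is an isomorphism onto this plane. Rescaling $\ell$ does not change $\operatorname{span}(L,T)$. Hence the polynomials $\ell$ that give elliptic trios are dense. ∎

**Proof of Theorems A and B.** Take a nondegenerate datum and approximate it as in Proposition 6. By Section 2, the corresponding operators $L^{(j)},T^{(j)}$ converge to $L,T$. Form $Z^{(j)},Y^{(j)}$ with the same coefficients as $Z,Y$. For large $j$ this gives elliptic trios converging to (4).

The limit $V$ has simple spectrum. Along a subsequence, the suitably normalized ordered eigenbases of $V^{(j)}$ therefore converge to an eigenbasis of $V$. Tridiagonality passes to the limit, so (4) is a Leonard trio.

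Together with Proposition 4, this proves Theorem B. Theorem A follows because each equivalence is defined and continuous near the given trio. ∎

## 7. Proof of Theorem C

The assertions are closed conditions and are invariant under equivalence. Duality exchanges the two halves of each assertion. By Theorem A it is enough to treat the nodes and the second list, for the trios of Proposition 5.

Part 1 is then the classical symmetric biquadratic relation between $\wp(u)$ and $\wp(u+\eta)$.

For part 2, write $ZV^j=D_{g_j}$ with $g_0,g_1\in\mathcal H$. The eight functions $\wp(u)^ig_j(u)\wp(u+\eta)^k$ have poles bounded by one divisor of degree six. So they lie in a six-dimensional space. There is therefore a space of dimension at least two of coefficients $c_{ijk}$ with
$$\sum c_{ijk}\,\wp(u)^ig_j(u)\wp(u+\eta)^k=0. \tag{9}$$
For such coefficients, both off-diagonals of $\sum c_{ijk}\tilde V^iZV^j\tilde V^k$ vanish. This operator is multiplication by the even elliptic function
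$$r(u)=\sum c_{ijk}\,\wp(u)^{i+k}B_{g_j}(u).$$

Where $2u+\eta\in\Gamma$, the function $B_{g_j}+Ag_j$ is regular and $\wp(u)=\wp(u+\eta)$. So (9) cancels the possible simple pole of $r$ there. By evenness, $r$ is also regular where $2u-\eta\in\Gamma$. At $u=0$ each $B_{g_j}$ has at least a double zero, so $r$ has at most a double pole. Hence $r\in\operatorname{span}(1,\wp)$, and
$$\sum c_{ijk}\tilde V^iZV^j\tilde V^k\in\operatorname{span}(I,\tilde V).\qquad∎$$

**Remark.** For $N\ge5$, no elliptic trio is equivalent to an "irreducible Leonard trio" in the sense of [6]. In such a trio $(\tilde V,Z)$ is a Leonard pair. Case 3 of Proposition 4, applied to $(Z,\tilde V,I)$, puts its edges on a conic in $\operatorname{span}(1,s,p,s^2)$. The curve $C$ of that conic is singular at $(\infty,\infty)$. Five edges of an elliptic trio determine a unique conic, and its curve is smooth. So a dense set of regular trios lies outside that class.
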